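# Sasakian-Einstein Metrics in Dimension Five from a One-Variable Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Boyer and Galicki that $(S^2\times S^3)\#(S^2\times S^3)$ carries a non-regular Sasakian-Einstein metric and that $S^2\times S^3$ carries two inhomogeneous ones. The links in question lie in cyclic covers of $\mathbb C^3$. Jensen's inequality on complex lines shows that the Monge-Ampère densities along the continuity path are bounded in $L^{8/3}$, and Moser iteration then bounds the potentials. Neither multiplier ideals nor the criterion of Tian, Nadel and Demailly-Kollár is needed. The diffeomorphism types come from a Gysin sequence and an Euler characteristic.

## 0. Introduction

The simply connected regular Sasakian-Einstein 5-manifolds are $S^5$ and $\#k(S^2\times S^3)$ with $k=1$ or $3\le k\le 8$, by Friedrich and Kath [FK] and Tian and Yau [TY]. Boyer and Galicki [BG] found the first non-regular examples, one of which realizes the missing value $k=2$. We reprove their two main results, using the same three links.

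**Theorem A.** *The manifold $(S^2\times S^3)\#(S^2\times S^3)$ carries a non-regular Sasakian-Einstein metric.*

**Theorem B.** *The manifold $S^2\times S^3$ carries two inhomogeneous, non-regular Sasakian-Einstein metrics. Even after rescaling, they are isometric neither to each other nor to any of Böhm's metrics [Böh]. Together with the homogeneous one, this gives at least three Sasakian-Einstein metrics on $S^2\times S^3$.*

In [BG] the metrics come from a theorem of Demailly and Kollár [DK], whose proof has three layers. Intersection theory bounds the singularities of anticanonical divisors. The Ohsawa-Takegoshi theorem and the semicontinuity of singularity exponents transfer the bound to Kähler potentials. The method of Tian [Ti] and Nadel [Na] then turns it into a zeroth order estimate. The topology in [BG] rests on the monodromy formula of Milnor and Orlik [MO] and on Randell's work on torsion [Ran].

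Other constructions have appeared since. The metrics of Gauntlett, Martelli, Sparks and Waldram [GMSW] on $S^2\times S^3$ are explicit, but for $k=2$ we know of no explicit metric. The proofs of Theorem A known to us use Tian's method or its variants [DK, BGN, GK], the toric existence theorem [FOW, CFO], or K-stability [CS].

We replace all three layers by a direct proof of the following criterion.

**Theorem C.** *Let $f=F(z_0,z_1,z_2)+z_3^m$, with $m\geq2$, be weighted homogeneous of degree $d$ with coprime positive weights $w_0,\dots,w_3$, and suppose that the origin is the only critical point of $F$. Put*
$$w=\min(w_0,w_1,w_2),\qquad I=w_0+w_1+w_2+w_3-d.$$
*If $I>0$ and $w\ge 3mI$, then the link of $f$ carries a Sasakian-Einstein metric whose Reeb flow is the weighted circle action, up to a constant change of speed.*

The idea is that an invariant potential $\varphi$ defines a plurisubharmonic function on $\mathbb C^3$ of very slow growth. Restricting it to lines bounds $\int e^{-p(\varphi-\max\varphi)}$ for all $p<w/(mI)$. Tian's method is designed to work with any exponent above $2/3$. Here the exponent can be taken so large that the iteration Yau used for the Calabi conjecture [Y] applies as it stands, in a fixed background metric.

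The number $w/(mI)$ is already known as a lower bound for the log canonical threshold, by the multiplicity estimates of [JK] and [BGN, Corollary 5.3]; see also [CPS]. Descending along a cyclic cover is a familiar device [Ti, BGK, GK], and Lemma 2.1 is a global form of an estimate of Hörmander [Hö, §4.4]. Our contribution is to obtain the bound directly for potentials, and to observe that its size makes the rest of the existence theory unnecessary.

Apart from textbook material, we quote four results, each stated where it is used: the reduction of the Einstein equation to a zeroth order estimate, the simple connectivity of links, Smale's classification, and Gallot's theorem on cones.

## 1. The Sasakian Geometry of Links of Cyclic Covers

Let $f,w,I$ be as in Theorem C, assuming for now only $I>0$. Set
$$Y=f^{-1}(0)\setminus\{0\},\qquad L_f=Y\cap S^7,\qquad x=(z_0,z_1,z_2).$$
The smooth threefold $Y$ carries the action $\lambda\cdot z=(\lambda^{w_j}z_j)$ of $\mathbb C^*$, and the action of the group $G$ of $m$-th roots of unity on $z_3$. The map $x:Y\to\mathbb C^3\setminus\{0\}$ is the quotient by $G$. It is a local biholomorphism where $F\ne0$. Functions on $L_f$ invariant under $S^1\subset\mathbb C^*$ are called *basic*, and we identify them with $\mathbb C^*$-invariant functions on $Y$.

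We recall the weighted Sasakian structure of $L_f$ [Tak, BG]; see [Sp] for the general facts used here. Define $\rho:Y\to(0,\infty)$ by $\rho=1$ on $L_f$ and $\rho(\lambda\cdot z)=|\lambda|\rho(z)$, and put
$$r=\rho^{I/3},\qquad \omega=i\partial\bar\partial\log r^6 .$$
The form $\omega$ is $\mathbb C^*$-invariant and annihilates the orbit directions. On the complex tangent spaces of $L_f$ it is a positive multiple of the Levi form of the sphere. Thus $\frac i2\partial\bar\partial r^2$ is a Kähler cone metric, and $L_f$ is Sasakian with transverse Kähler form $\omega/6$. Its Reeb field $\xi$ is $3/I$ times the generator of the circle action. Let $\eta$ be the contact form. All integrals and norms on $L_f$ refer to this fixed metric and to the volume form $\omega^2\wedge\eta$.

Call a smooth basic function $\varphi$ a *potential* if $\omega_\varphi=\omega+i\partial\bar\partial\varphi$ is transversally positive. Replacing $r$ by $re^{\varphi/6}$ then gives another Sasakian structure on $L_f$, with the same Reeb field and with transverse Kähler form $\omega_\varphi/6$. It is Einstein exactly when the transverse Ricci form satisfies $\operatorname{Ric}(\omega_\varphi)=\omega_\varphi$.

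The residue form
$$\Omega=\frac{dz_0\wedge dz_1\wedge dz_2}{m\,z_3^{m-1}}\tag{1.1}$$
extends to a nowhere vanishing holomorphic 3-form on $Y$, of weight $I$. Hence $r^{-6}\,i\Omega\wedge\bar\Omega$ is invariant under $\mathbb C^*\times G$, and there is a $G$-invariant basic function $h$ with
$$e^h\,\omega^2\wedge i\partial\log r\wedge\bar\partial\log r=\text{const}\cdot r^{-6}\,i\Omega\wedge\bar\Omega,\qquad \int_{L_f}(e^h-1)=0.$$
On a local complex slice to the orbits, this says that $e^hr^6\omega^2$ is the squared modulus of a nonvanishing holomorphic 2-form. So $\operatorname{Ric}(\omega)=\omega+i\partial\bar\partial h$. Consider the equations
$$\omega_\varphi^2=e^{h-t\varphi}\,\omega^2,\qquad 0\le t\le1,\tag{1.2}$$
for a potential $\varphi$. A solution satisfies $\operatorname{Ric}(\omega_\varphi)=t\omega_\varphi+(1-t)\omega$, so a solution with $t=1$ gives a Sasakian-Einstein metric. If $t>0$, integrating (1.2) shows that $\varphi$ vanishes somewhere.

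**Theorem 1.3** (the continuity method [Au, Y, ElK]; see [Zh, §4]). *If the $G$-invariant solutions of (1.2) with $0<t\le1$ are uniformly bounded in $C^0$, then (1.2) has a solution with $t=1$.*

The group causes no change in the usual proof. The solution at $t=0$ is unique up to a constant, and its continuation by the implicit function theorem is locally unique, so the whole path is $G$-invariant.

Theorem 1.3 holds whether or not an Einstein metric exists. The whole question is its hypothesis, which we now verify.

## 2. Integrability and the Zeroth Order Estimate

**Lemma 2.1.** *Let $0<a<1$ and $R>0$. Let $V$ be a plurisubharmonic function on $\mathbb C^n$ such that $V-a\log(1+|x|^2)$ is bounded above. Then for every $x_*\in\mathbb C^n$,*
$$\int_{|x-x_*|<R}e^{-V}\,dx\le C(n,a,R)\,e^{-V(x_*)},$$
*where $dx$ is Lebesgue measure.*

*Proof.* We may assume $x_*=0$ and $V(0)>-\infty$. First let $n=1$. On the Riemann sphere put
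$$\sigma=\frac i{2\pi}\partial\bar\partial\log(1+|x|^2),\qquad \delta(x,y)=\frac{|x-y|^2}{(1+|x|^2)(1+|y|^2)}\le1 .$$
The function $v=V-a\log(1+|x|^2)$ is bounded above. It therefore extends over $\infty$, with $\frac i{2\pi}\partial\bar\partial v=a(\mu-\sigma)$ for a probability measure $\mu$. Green's formula gives
$$v(x)=b+a\int\log\delta(x,y)\,d\mu(y)$$
for a constant $b$, and $b\ge v(0)=V(0)$ because $\delta\le1$. By Jensen's inequality,
$$e^{-V(x)}\le e^{-v(x)}\le e^{-V(0)}\int\delta(x,y)^{-a}\,d\mu(y).$$
By rotational symmetry, $\int\delta(x,y)^{-a}\,d\sigma(x)=1/(1-a)$ for every $y$. Since $dx\le\pi(1+R^2)^2\,d\sigma$ on $|x|<R$, the case $n=1$ follows.

For general $n$, apply this on each complex line through $0$ and integrate over the lines. The Jacobian factor $|x|^{2n-2}$ is at most $R^{2n-2}$. ∎

From now on $C$ denotes constants depending only on $f$ and on fixed exponents, never on $\varphi$ or $t$.

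**Proposition 2.2.** *Let $0<p<w/(mI)$. Every $G$-invariant potential $\varphi$ with $\max\varphi=0$ satisfies $\int_{L_f}e^{-p\varphi}\le C$.*

*Proof.* Choose $q>m$ so that $s=pq<w/I$.

The function $u=\log r^6+\varphi$ is plurisubharmonic and $G$-invariant on $Y$. It descends to a continuous function $u:\mathbb C^3\to[-\infty,\infty)$, with $u(0)=-\infty$. This function is plurisubharmonic off $\{F=0\}$, and hence everywhere by the removable singularity theorem.

On $Y$ the function $\max_{j\le2}|z_j|^{1/w_j}$ is positive and has the same homogeneity as $\rho$, so the two are comparable. As $r^6=\rho^{2I}$ and $\varphi\le0$, we get
$$u\le\frac Iw\log(1+|x|^2)+C .$$
Also $u(x_*)=0$, where $x_*$ is the image of a point of $L_f$ at which $\varphi=0$. The image of the compact shell $\{1\le\rho\le2\}\subset Y$ lies in a ball about $x_*$ whose radius depends only on $f$. Lemma 2.1, with $V=su$ and $a=sI/w<1$, bounds the integral of $e^{-su}\,dx$ over this ball by $C$.

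Pull this bound back to the shell. By (1.1), $dx$ becomes $|z_3|^{2m-2}$ times a fixed smooth volume form. Moreover $u-\varphi$ is bounded there and $\varphi$ is constant along rays. Therefore
$$\int_{L_f}e^{-s\varphi}\,|z_3|^{2m-2}\le C .$$
Hölder's inequality now gives
$$\int_{L_f}e^{-p\varphi}\le\Big(\int_{L_f}e^{-s\varphi}|z_3|^{2m-2}\Big)^{1/q}\Big(\int_{L_f}|z_3|^{-2\frac{m-1}{q-1}}\Big)^{1-1/q}.$$
Since $dF\ne0$ away from the origin, $z_3$ vanishes transversally on $Y$, and hence on $L_f$. The last integral is therefore finite, because $(m-1)/(q-1)<1$. ∎

*Proof of Theorem C.* Let $\varphi$ be a $G$-invariant solution of (1.2) with $0<t\le1$, and put $\psi=1+\max\varphi-\varphi\ge1$. Since $\varphi$ vanishes somewhere, we have $|\varphi|\le\max\psi$ and $-t\varphi\le\psi$. It suffices to bound $\psi$. By (1.2), and by Proposition 2.2 with $p=8/3<3\le w/(mI)$,
$$\omega_\varphi^2\le Ce^{\psi}\omega^2,\qquad \|e^\psi\|_{8/3}\le C.\tag{2.3}$$

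Let $k\ge2$. We have $\omega_\varphi^2-\omega^2=-i\partial\bar\partial\psi\wedge(\omega+\omega_\varphi)$, and basic 5-forms vanish. So Stokes' theorem gives
$$\int\psi^{k-1}(\omega_\varphi^2-\omega^2)\wedge\eta=(k-1)\int\psi^{k-2}\,i\partial\psi\wedge\bar\partial\psi\wedge(\omega+\omega_\varphi)\wedge\eta .$$
Drop the nonnegative term containing $\omega_\varphi$ on the right, and use (2.3) on the left. With $C$ independent of $k$, this yields
$$\int|\nabla\psi^{k/2}|^2\le Ck\int\psi^ke^\psi .$$
The Sobolev inequality $W^{1,2}\subset L^{10/3}$ on the fixed 5-manifold $L_f$, followed by Hölder's inequality and (2.3), gives
$$\|\psi\|_{5k/3}^k\le Ck\int\psi^ke^\psi\le Ck\,\|\psi\|_{8k/5}^k .$$
Since $5/3>8/5$, this can be iterated. Take $k=k_j=2(25/24)^j$ for $j\geq 0$, so that $5k_j/3=8k_{j+1}/5$. The product $\prod_j(Ck_j)^{1/k_j}$ converges, whence
$$\max\psi\le C\|\psi\|_{16/5}.$$
The right side is bounded by (2.3), because $\psi^{16/5}\le Ce^{8\psi/3}$. Theorem 1.3 now applies. ∎

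## 3. The Demailly-Kollár Examples

The three polynomials of [DK] used in [BG] are the following.

| link | $f$ | weights | $d$ | $I$ | $w/(mI)$ |
|---|---|---|---|---|---|
| $L_1$ | $z_0^5z_1+z_0z_2^3+z_1^4+z_3^3$ | $(9,15,17,20)$ | $60$ | $1$ | $3$ |
| $L_2$ | $z_0^{17}z_2+z_0z_1^5+z_1z_2^3+z_3^2$ | $(11,49,69,128)$ | $256$ | $1$ | $11/2$ |
| $L_3$ | $z_0^{17}z_1+z_0z_2^3+z_1^5z_2+z_3^2$ | $(13,35,81,128)$ | $256$ | $1$ | $13/2$ |

In each case the $3\times3$ matrix of exponents of $F$ has determinant $\pm d$. At a critical point of $F$, the equations $z_j\,\partial F/\partial z_j=0$ thus force every monomial of $F$ to vanish. The point then lies on a coordinate axis contained in $\{F=0\}$. For each such axis, say that of $z_i$, the polynomial $F$ contains a monomial $z_i^az_j$, and $\partial F/\partial z_j=z_i^a$ along the axis. So the origin is the only critical point, and Theorem C gives:

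**Theorem 3.1.** *Each $L_i$ carries a Sasakian-Einstein metric $g_i$ whose Reeb field is three times the generator of the weighted circle action.*

The isotropy group of a point $z$ has order $\gcd\{w_j:z_j\ne0\}$. In each example any three weights are coprime, and $f$ vanishes identically on no coordinate 2-plane. Hence the circle acts freely outside finitely many *exceptional* orbits. There is at least one, namely the circle in the $z_0$-axis.

For $L_2$ and $L_3$ the weights are pairwise coprime. The exceptional orbits are then the circles in the first three coordinate axes, with isotropy orders $11,49,69$ and $13,35,81$ respectively.

## 4. The Topology of $L_f$

The following lemma is an elementary case of the homology computations for Seifert bundles in [Ko].

**Lemma 4.1.** *Let $S^1$ act smoothly and without fixed points on a closed simply connected 5-manifold $M$. Suppose the action is free outside exactly $n$ orbits, with $1\le n<\infty$. Then $H_2(M,\mathbb Z)$ is free of rank $\chi(M/S^1)-3$.*

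*Proof.* Remove disjoint invariant open tubes around the $n$ orbits, leaving $M'$. These orbits have codimension 4, so $M'$ is simply connected and $H_2(M')=H_2(M)$. The quotient $W=M'/S^1$ is a compact simply connected 4-manifold with $n$ boundary components. The Gysin sequence of the circle bundle $M'\to W$ reads
$$0\to H_2(M)\to H_2(W)\to\mathbb Z\to0 .$$
Now $H_1(W,\partial W)\cong\tilde H_0(\partial W)\cong\mathbb Z^{n-1}$. By duality and universal coefficients, $H_2(W)\cong H^2(W,\partial W)$ is free and $b_3(W)=n-1$. So $H_2(M)$ is free. Finally, $M/S^1$ is obtained from $W$ by coning off each boundary component, which gives
$$\chi(M/S^1)=\chi(W)+n=b_2(W)+2=b_2(M)+3.\qquad ∎$$

**Lemma 4.2.** *For $L_1,L_2,L_3$, the quotient $Z=L_f/S^1=Y/\mathbb C^*$ has Euler characteristic $5,4,4$ respectively.*

*Proof.* For nonempty $S\subset\{0,1,2,3\}$, let $Z_S\subset Z$ be the set where $z_j\ne0$ exactly for $j\in S$. It is a subvariety of the torus $T_S=(\mathbb C^*)^S/\mathbb C^*$, and $\chi(Z)=\sum_S\chi(Z_S)$. The sets with $|S|=1$ contribute the number of coordinate axes contained in $f^{-1}(0)$, which is $2,3,3$ respectively.

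Let $|S|\ge2$, and let $k$ be the number of monomials of $f$ involving only variables from $S$. Their exponent vectors are linearly independent, so $k\le|S|$.

If $k<|S|$, then a subtorus of $T_S$ of positive dimension preserves the ratios of these monomials. It acts freely on $Z_S$, so $\chi(Z_S)=0$.

If $k=|S|$, let $A_S$ be the matrix of exponents. The monomials define an isogeny $T_S\to(\mathbb C^*)^k/\mathbb C^*\subset\mathbb P^{k-1}$ of degree
$$n_S=|\det A_S|\cdot\gcd\{w_j:j\in S\}/d .$$
The stratum $Z_S$ is the preimage of $\{y_1+\dots+y_k=0\}$. Inside the torus, the latter is $\mathbb P^{k-2}$ with $k$ hyperplanes in general position removed. Its Euler characteristic is $1,-1,1$ for $k=2,3,4$. Hence $\chi(Z_S)=(-1)^kn_S$.

For $L_1$, the sets with $k=|S|\ge2$ are $\{0,1,2,3\}$, $\{0,1,2\}$, $\{0,1,3\}$, $\{0,1\}$ and $\{1,3\}$. They have $|\det A_S|=180,60,60,20,12$ and $n_S=3,1,1,1,1$. Thus
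$$\chi(Z)=2+(3-1-1+1+1)=5.$$
For $L_2$ and $L_3$, the only such sets are $\{0,1,2,3\}$ and $\{0,1,2\}$. They have $|\det A_S|=512,256$ and $n_S=2,1$. Thus
$$\chi(Z)=3+(2-1)=4.\qquad ∎$$

**Theorem 4.3.** *The link $L_1$ is diffeomorphic to $(S^2\times S^3)\#(S^2\times S^3)$, and $L_2$ and $L_3$ are diffeomorphic to $S^2\times S^3$.*

*Proof.* The link of a hypersurface singularity in $\mathbb C^4$ is simply connected [Mil, Theorem 5.2]. Each $L_i$ is spin, since $f$ trivializes its normal bundle in $S^7$. By Lemmas 4.1 and 4.2, the groups $H_2(L_i,\mathbb Z)$ are $\mathbb Z^2,\mathbb Z,\mathbb Z$. By Smale [Sm], a closed simply connected spin 5-manifold with $H_2\cong\mathbb Z^k$, $k\geq1$, is diffeomorphic to $\#k(S^2\times S^3)$. ∎

## 5. Proofs of the Main Theorems and Further Discussion

We need the known fact that these metrics determine their Reeb fields up to sign; compare [Tan, BGK].

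**Lemma 5.1.** *Let $M$ be a closed simply connected 5-manifold not diffeomorphic to $S^5$. Two Sasakian structures on $M$ with the same metric have the same Reeb field up to sign.*

*Proof.* The metric cone over a complete Riemannian manifold is either flat or has irreducible holonomy [Ga]. Ours is not flat, since $M$ is not a sphere. The two structures give parallel orthogonal complex structures $J,J'$ on the cone, with Reeb fields $J(r\partial_r)$ and $J'(r\partial_r)$.

The endomorphism $JJ'+J'J$ is parallel and symmetric, so it is a constant scalar $-2c$. Then $K=J'-cJ$ is skew, anticommutes with $J$, and satisfies $K^2=-(1-c^2)$. If $K\ne0$, then $J$ and a multiple of $K$ make $\mathbb R^6$ a quaternionic vector space, which is impossible. So $J'=\pm J$. ∎

*Proof of Theorems A and B.* Theorems 3.1 and 4.3 provide Sasakian-Einstein metrics $g_1$ on $(S^2\times S^3)\#(S^2\times S^3)$ and $g_2,g_3$ on $S^2\times S^3$. A Reeb orbit whose isotropy has order $\ell$ has length $2\pi/(3\ell)$. Both free and exceptional orbits occur, so all three structures are non-regular. This proves Theorem A.

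By Lemma 5.1, isometries take Reeb orbits to Reeb orbits of the same length. The shortest orbits of $g_2$ and $g_3$ have $\ell=69$ and $\ell=81$, so these metrics are not isometric. They are not homothetic either, since both satisfy $\operatorname{Ric}=4g$.

Every isometry of $g_i$ permutes the finitely many exceptional circles. The isometry group therefore has a one-dimensional orbit, and $g_i$ is inhomogeneous. Böhm's metrics on $S^3\times S^2$ are invariant under the standard cohomogeneity one action of $SO(3)\times SO(3)$ [Böh], whose orbits all have dimension at least two. So none of them is homothetic to $g_2$ or $g_3$.

The homogeneous Sasakian-Einstein metric on the Stiefel manifold $V_2(\mathbb R^4)\cong S^2\times S^3$ [FK] is a third one. This proves Theorem B. ∎

The forms $\omega_\varphi$ constructed above descend to Kähler-Einstein orbifold metrics on the quotients $Z$. Thus the existence theorem of [DK] for these three surfaces is recovered as well.

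Theorem C is much less general than the criterion of [DK], since the iteration in Section 2 needs an exponent above $5/2$ instead of $2/3$. The three links behind Theorems A and B all meet this stronger requirement.
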